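\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\gF}{\gamma_t^{\mathrm{Fr}}}

\title{The structure of $t$-intersecting families of permutations for all $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
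\maketitle

\begin{abstract}
Let $M$ be the size of the largest $t$-intersecting Frankl family in the symmetric group $\Sigma_n$. Keller, Kupavskii, Lifshitz and Sheinfeld showed that, for large $n$ and all $t$, every $t$-intersecting family of size at least $(1-1/e+o(1))M$ lies in a Frankl family. We describe all $t$-intersecting families up to an arbitrary polynomially small error, again for all $t$. Apart from $O_k(M/n^k)$ members, each of them lies in a $t$-intersecting union of $O_k(1)$ Frankl families, with constants independent of $n$ and $t$. We give two applications. First, we solve the Hajnal--Rothschild problem in $\Sigma_n$ for large $n$, all $t$ and all $s\le n^{c}$: if among any $s+1$ members of $\F$ some two agree in $t$ positions, then $|\F|\le sM$, and equality holds exactly for disjoint unions of $s$ largest Frankl families. Second, we show that every $t$-intersecting family lies in a single Frankl family after $O(M/\sqrt n)$ deletions. The maximum number of deletions needed is determined asymptotically whenever $t\to\infty$ and $(n-t)/n^{1/3}\to\infty$. The extremal configuration consists of four Frankl families whose centres form a tetrahedron.
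\end{abstract}

\section{Introduction}

A family of sets is $t$-intersecting if every two of its members share at least $t$ elements. Erd\H os, Ko and Rado \cite{EKR} found the largest $t$-intersecting families of $k$-subsets of $[n]=\{1,\dots,n\}$ for large $n$, and Ahlswede and Khachatrian \cite{AK} did so for all parameters. Much of the later theory concerns families that are not extremal. A basic result of this kind, due to Dinur and Friedgut \cite{DiF}, says that an intersecting family is essentially contained in a family of bounded complexity, called a junta.

Let $\Sigma_n$ be the symmetric group on $[n]$. We regard $\sigma\in\Sigma_n$ as the subset $\{(i,\sigma(i)):i\in[n]\}$ of $\Omega=[n]\times[n]$, and call any subset of a permutation a \emph{partial permutation}. For a partial permutation $T$ of size $t+2r$, where $r\ge0$, the family
\[
 \{\sigma\in\Sigma_n:|\sigma\cap T|\ge t+r\}
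\]
is $t$-intersecting. We call it the \emph{$t$-Frankl family with centre $T$}; for $r=0$ it is a \emph{$t$-star}. Suppressing $n$, we write $f(t,r)$ for its size, and put
\[
 M_t=\max_{0\le r\le (n-t)/2}f(t,r)\quad(1\le t\le n),\qquad M_t=0\quad(t>n).
\]

The intersection problem for permutations goes back to Deza and Frankl \cite{DF}. Ellis, Friedgut and Pilpel \cite{EFP} proved that $t$-stars are optimal for $n\ge n_0(t)$, and conjectured that the maximum is $M_t$ for all $n$ and $t$. The admissible range of $t$ was enlarged in \cite{EL,KZ,KLMS,Ku,Sa}, and the conjecture was recently proved for all large $n$.

\begin{theorem}[Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}]\label{thm:KKLS}
For every $\eta>0$ there is $n_0$ such that, for $n\ge n_0$ and $1\le t\le n$, every $t$-intersecting family $\F\subseteq\Sigma_n$ with $|\F|\ge(1-1/e+\eta)M_t$ is contained in a $t$-Frankl family. In particular, $|\F|\le M_t$.
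\end{theorem}

Smaller families are well understood only when $t$ is small. Ellis and Lifshitz \cite{EL} proved a junta theorem for fixed $t$ and $k$: apart from $O((n-k)!)$ members, a $t$-intersecting family lies in a $t$-intersecting union of boundedly many stars. Wang and Xiao \cite{WX} found the maximum diversity of an intersecting family. Cao, Ge, Wang, Wang and Zhao \cite{CGWWZ} treated two notions of $t$-diversity. In particular, for $n\ge6(t+4)^4$ they showed that the Frankl families with $r=1$ are as far from every $t$-star as a $t$-intersecting family can be.

When $t$ grows, stars cease to be adequate building blocks, since a single Frankl family is made of $\binom{t+2r}{r}$ of them. Our main theorem shows that this is the only obstacle: with Frankl families as the building blocks, the junta theorem holds for all $t$, with constants that do not depend on $t$. We prove it in a more general setting. Let $\nu_t(\F)$ be the largest size of a subfamily of $\F$ in which any two distinct members have fewer than $t$ common points. Thus $\F$ is $t$-intersecting if and only if $\nu_t(\F)\le1$.

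\begin{theorem}\label{thm:junta}
For every integer $k\ge1$ there is $C=C(k)$ with the following property. Let $1\le t\le n$ and $1\le s\le n^{1/300}$, and let $\F\subseteq\Sigma_n$ satisfy $\nu_t(\F)\le s$. Then there is a family $\J\subseteq\Sigma_n$ such that
\begin{enumerate}[(i)]
\item $\J$ is a union of at most $(2s)^C$ families, each of which is a $t'$-Frankl family for some $t'\ge t$;
\item $\nu_t(\J)\le s$;
\item $|\F\setminus\J|\le M_{t+k}$.
\end{enumerate}
\end{theorem}

The error term is polynomially small: Lemma~\ref{lem:sizes} gives $M_{t+2i}\le3(2/n)^iM_t$ for $t\le n-3$. If the approximating family need not be $t$-intersecting, then $k$ may grow arbitrarily with $n$.

\begin{theorem}\label{thm:cover}
There is an absolute constant $C$ such that, for all $1\le t\le n$ and all integers $k\ge1$, all but at most $M_{t+k}$ members of any $t$-intersecting family $\F\subseteq\Sigma_n$ can be covered by at most $C^k$ $t$-Frankl families.
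\end{theorem}

Our first application is exact. Hajnal and Rothschild \cite{HR} studied the largest uniform set families with $\nu_t\le s$; see Frankl and Kupavskii \cite{FK} for recent progress. For permutations, the case $t=1$ is treated by Inozemtsev, Kolupaev and Kupavskii \cite{IKK} and by Cao and Zhang \cite{CZ}, and the case $s=1$ is covered by Theorem~\ref{thm:KKLS}.

\begin{theorem}\label{thm:HR}
There are absolute constants $c>0$ and $n_0$ such that the following holds for $n\ge n_0$, $1\le t\le n$ and $1\le s\le n^c$. If $\F\subseteq\Sigma_n$ and $\nu_t(\F)\le s$, then
\[
 |\F|\le sM_t.
\]
Equality holds if and only if $\F$ is a union of $s$ pairwise disjoint $t$-Frankl families of size $M_t$, and such unions exist.
\end{theorem}

Our second application concerns diversity. For general $t$, the natural quantity is the distance to the nearest Frankl family.

\begin{defn}
The \emph{Frankl diversity} of $\F\subseteq\Sigma_n$ is
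\[
 \gF(\F)=\min\{|\F\setminus\A|:\A\text{ is a $t$-Frankl family}\}.
\]
We denote its maximum over all $t$-intersecting families $\F\subseteq\Sigma_n$ by $\Gamma(n,t)$.
\end{defn}

Let $Z$ and $Y$ be disjoint sets such that $Z\cup Y$ is a partial permutation, $|Z|\ge t$ and $|Y|=3$. Exactly four sets $T$ satisfy $Z\subseteq T\subseteq Z\cup Y$ and $|T|\equiv t+1\pmod2$. We call the union of the $(t+1)$-Frankl families with these four centres a \emph{tetrahedral family}. Such families are $t$-intersecting. For $t\le n-3$, put
\[
 \Lambda(n,t)=\max_{0\le r\le(n-t-3)/2}\ \min\{f(t+1,r),\,f(t+1,r+1)\}.
\]

\begin{theorem}\label{thm:div}
There is an absolute constant $C$ such that the following hold for all $1\le t\le n-3$.
\begin{enumerate}[(i)]
\item For every $t$-intersecting $\F\subseteq\Sigma_n$ there is a family $\G$, either $t$-Frankl or tetrahedral, with $|\F\setminus\G|\le CM_{t+2}$.
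\item $|\Gamma(n,t)-\Lambda(n,t)|\le CM_{t+2}$.
\item $\Gamma(n,t)\le CM_t/\sqrt n$.
\end{enumerate}
Moreover, $\Gamma(n,t)=(1+o(1))\Lambda(n,t)$ whenever $t\to\infty$ and $(n-t)/n^{1/3}\to\infty$.
\end{theorem}

By (iii), a $t$-intersecting family is almost contained in one Frankl family as soon as its size is much larger than $M_t/\sqrt n$. The factor $\sqrt n$ is best possible (Remark~\ref{rmk:sharp}). Our results do not settle the finitely many cases of the conjecture of \cite{EFP} that remain open after Theorem~\ref{thm:KKLS}.

The proofs build on the spread approximation method of Kupavskii and Zakharov \cite{KZ}. In \cite{KKLS} a permutation is encoded by its moved points and their images, which amounts to taking its symmetric difference with the identity. We take symmetric differences with an arbitrary set $T\subseteq\Omega$, and let $T$ move. A Frankl family is then a Hamming ball around $T$, and a failure of spreadness moves the centre and decreases the radius. This lets us treat all $t$ at once. A sunflower reduction, in the tradition of Deza, Erd\H os and Frankl \cite{DEF}, is then applied to the centres. The use of a tightest pair in the proof of Theorem~\ref{thm:cover} is modelled on a step in \cite{KKLS}. Theorem~\ref{thm:KKLS} itself is not used.

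\section{Preliminary results}

Throughout, we put
\[
 D=n-t\qquad\text{and}\qquad\kappa=n^{1/100}.
\]
The phrase ``$n$ is large'' means that $n$ exceeds a suitable absolute constant.

\begin{defn}
For a family of sets $\X$, let $\X[S]=\{X\in\X:S\subseteq X\}$. A non-empty family $\X$ is \emph{$\lambda$-spread} if $|\X[S]|\le\lambda^{-|S|}|\X|$ for every set $S$.
\end{defn}

We use the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, in the sharpened form due to Tao that is quoted in \cite{KZ}.

\begin{theorem}\label{thm:spread}
Let $\X$ be a $\lambda$-spread family of sets of size at most $\ell$. Let $m$ be a positive integer and $1/\lambda<p\le1/m$. Form a random set by taking each element independently with probability $mp$. Then this set contains a member of $\X$ with probability at least $1-\ell\,(5/\log_2(\lambda p))^m$.
\end{theorem}

\begin{observation}\label{ob:disjoint}
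Let $n$ be large and $1\le s\le n^{1/300}$. If $\X_0,\dots,\X_s$ are $(\kappa/2)$-spread families of sets of size at most $2n$, then there are pairwise disjoint sets $X_i\in\X_i$, $0\le i\le s$.
\end{observation}

\begin{proof}
Split the ground set uniformly at random into parts $V_0,\dots,V_s$. Take $m=\lceil\log_2(4n(s+1))\rceil$ and $p=1/(m(s+1))$. Then $\kappa p/2\ge2^{10}$. By Theorem~\ref{thm:spread}, the probability that $V_i$ contains no member of $\X_i$ is at most $2n\cdot2^{-m}\le1/(2s+2)$. Now apply the union bound.
\end{proof}

A \emph{sunflower} with $q$ petals and core $K$ is a family of $q$ sets in which every two intersect exactly in $K$. Its \emph{petals} are obtained by removing $K$ from its members. By the Erd\H os--Rado theorem \cite{ER}, any family of more than $\ell!\,(q-1)^\ell$ sets of size $\ell$ contains a sunflower with $q$ petals.

Next we describe Frankl families geometrically. For $A,B\subseteq\Omega$ let $d(A,B)=|A\sd B|$. Two permutations share at least $t$ points if and only if their distance is at most $2D$. For an arbitrary set $T\subseteq\Omega$, define the \emph{ball}
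\[
 \B(T,R)=\{\sigma\in\Sigma_n:d(\sigma,T)\le R\}.
\]
Since $d(\sigma,T)=n+|T|-2|\sigma\cap T|$, we have
\begin{equation}\label{eq:ball}
 \B(T,n-t)=\{\sigma\in\Sigma_n:2|\sigma\cap T|-|T|\ge t\}.
\end{equation}
In particular, the $t$-Frankl family with centre $T$ is $\B(T,D)$. We will often change the centre by means of the identity
\begin{equation}\label{eq:move}
 d(\sigma,T\sd Y)=d(\sigma,T)+|Y|-2|(\sigma\sd T)\cap Y|.
\end{equation}

\begin{lemma}\label{lem:ball}
Let $1\le t\le n$ and $T\subseteq\Omega$. If $\B(T,n-t)$ is non-empty, then it is contained in a $t$-Frankl family with a centre $T'\subseteq T$, where $|T'|\le|T|-2$ if $T$ is not a partial permutation. In particular, $|\B(T,n-t)|\le M_t$.
\end{lemma}

\begin{proof}
If two points of $T$ lie in the same row or column, delete both. A permutation contains at most one of them, so $2|\sigma\cap T|-|T|$ does not decrease for any $\sigma$. Repeat this until $T$ is a partial permutation. By \eqref{eq:ball} and non-emptiness, $|T|\ge t$. If $|T|-t$ is odd, then every member of the ball satisfies $2|\sigma\cap T|-|T|\ge t+1$, and we may delete one more point.
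\end{proof}

To compare sizes, define
\[
 w(t,r)=\binom{t+2r}{r}(n-t-r)!\quad(t\ge1,\ r\ge0,\ t+2r\le n),\qquad W_t=\max_rw(t,r).
\]
The following relations are immediate from the definition, whenever their terms are defined:
\begin{align}
 \frac{w(t,r)}{w(t+1,r)}&=(n-t-r)\,\frac{t+1+r}{t+1+2r}\ \ge\ \frac{n-t-r}{2},\label{eq:a}\\
 \frac{w(t,r+1)}{w(t+1,r)}&=\frac{t+2r+2}{r+1},\label{eq:b}\\
 \frac{w(t,r+1)}{w(t+2,r)}&=\frac{(t+r+2)(n-t-r-1)}{r+1},\label{eq:c}\\
 \frac{w(t,r)}{w(t,r-1)}&=\theta\,\frac{t+2r}{r(n-t-r+1)},\qquad\text{where }\theta=\frac{t+2r-1}{t+r}\in[1,2].\label{eq:d}
\end{align}

\begin{lemma}\label{lem:sizes}
Let $n\ge3$.
\begin{enumerate}[(i)]
\item We have $f(t,r)\le w(t,r)$, and $f(t,r)\ge w(t,r)/3$ unless $(t,r)=(n-2,1)$. Consequently $M_t\le W_t\le nM_t$, and $W_t\le3M_t$ if $t\ne n-2$.
\item We have $W_{t+1}\le W_t$ for $t\le n-1$, and $W_{t+2}\le(2/n)W_t$ for $t\le n-2$.
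\end{enumerate}
\end{lemma}

\begin{proof}
(i) The upper bound is a union bound. For the lower bound, take the centre to be the identity on $[t+2r]$, fix $t+r$ of these points, and derange the other $v=n-t-r$ points of $[n]$. There are at least $v!/3$ derangements unless $v=1$. If $v=1$, then either $r=0$ and $f=w=1$, or $(t,r)=(n-2,1)$ and $w=n$.

(ii) The ratio in \eqref{eq:a} is at least $1$: this is clear for $r=0$, and otherwise $n-t-r\ge r+1\ge2$. In \eqref{eq:c}, both factors of the numerator are at least $r+1$, and their sum is $n+1$. So that ratio is at least $n/2$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $t\le n-3$, and let $\A$ be a $t'$-Frankl family with $t'>t$. If $t'=t+1$ and the centre of $\A$ belongs to $\Sigma_n$, then $|\A|\le\frac23M_t$. In all other cases $|\A|\le5M_t/\sqrt n$.
\end{lemma}

\begin{proof}
If $t'\ge t+2$, then $|\A|\le W_{t+2}\le6M_t/n\le5M_t/\sqrt n$. So let $t'=t+1$, and let the centre have size $t+1+2r$.

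Suppose first that this size is less than $n$, so that $2(r+1)\le D$. The ratio in \eqref{eq:a} is at least $D/4$, and the ratio in \eqref{eq:b} is at least $2+2t/D=2n/D$. Multiplying them gives $w(t+1,r)^2\le(2/n)W_t^2$. Hence $|\A|\le3\sqrt{2/n}\,M_t\le5M_t/\sqrt n$.

Otherwise we may assume that the centre is the identity. Then $D=2r+1$, $r\ge1$, and $\A$ consists of the permutations moving at most $r$ points. Let $\A'\supseteq\A$ be the $t$-Frankl family centred at the identity on $[n-1]$. The permutations that move $n$ and exactly $r$ other points lie in $\A'\setminus\A$. Their number is at least $\binom{n-1}{r}(r+1)!/3=w(t,r)/3\ge|\A'|/3$. Thus $|\A|\le\frac23|\A'|\le\frac23M_t$.
\end{proof}

\section{The junta approximation: Proofs of Theorems \ref{thm:junta} and \ref{thm:cover}}

A \emph{cell} is a pair $(T,R)$ in which $T$ is a partial permutation, $0\le R\le D$, and $|T|-(n-R)$ is a non-negative even integer. Its \emph{depth} is $\rho=D-R$, and its ball $\B(T,R)$ is the $(t+\rho)$-Frankl family with centre $T$. Two cells $(T,R)$ and $(T',R')$, of depths $\rho$ and $\rho'$, are \emph{compatible} if
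\[
 d(T,T')\le\rho+\rho'.
\]
Every cell is compatible with itself. The triangle inequality gives two further facts. If two cells are compatible, then every member of one ball shares at least $t$ points with every member of the other. If, in addition, one of them has depth $0$, then its ball contains the other ball. By the first fact, Theorem~\ref{thm:junta} follows from the next statement.

\begin{prop}\label{prop:cells}
Under the assumptions of Theorem~\ref{thm:junta}, there is a collection of at most $(2s)^{C(k)}$ cells, no $s+1$ of which are pairwise incompatible, whose balls cover all but at most $M_{t+k}$ members of $\F$.
\end{prop}

\subsection{The decomposition into spread pieces}

In this subsection $n$ is large, $1\le s\le n^{1/300}$, and $\F\subseteq\Sigma_n$ satisfies $\nu_t(\F)\le s$. Put $\delta=8s/\kappa\le8n^{-1/150}$.

\begin{defn}
A \emph{piece} with centre $T\subseteq\Omega$ and radius $R$ is a non-empty family $\cP\subseteq\F$ such that $\{\sigma\sd T:\sigma\in\cP\}$ is a $\kappa$-spread family of $R$-element sets. Its \emph{depth} is $D-R$.
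\end{defn}

Every $\sigma\in\F$ lies in a piece, namely $\{\sigma\}$ with centre $\sigma$. The centre $T$ of a piece is a partial permutation. Indeed, each point of $T$ is missed by less than half of the piece, so any two points of $T$ lie in a common permutation. In particular, $R\le2n$. Also, $|T|-(n-R)=2|T\setminus\sigma|$ for every member $\sigma$ of the piece.

\begin{lemma}\label{lem:extract}
Let $\emptyset\ne\G\subseteq\F\cap\B(T_0,L)$, where $L$ is an integer. Then $\G$ contains a piece $\cP$ of some radius $R\le L$ with $|\G|\le2\kappa^{L-R}|\cP|$.
\end{lemma}

\begin{proof}
Since $\sum_{L'=0}^L2^{L'-L-1}<1$, there is $L'\le L$ for which the family
\[
 \X=\{\sigma\sd T_0:\sigma\in\G,\ d(\sigma,T_0)=L'\}
\]
has at least $2^{L'-L-1}|\G|$ members. Choose an inclusion-maximal set $S$ with $|\X[S]|\ge\kappa^{-|S|}|\X|$. By maximality, $\{X\setminus S:X\in\X[S]\}$ is $\kappa$-spread. If $X=\sigma\sd T_0$ contains $S$, then $X\setminus S=\sigma\sd(T_0\sd S)$. So the permutations corresponding to $\X[S]$ form a piece with centre $T_0\sd S$ and radius $R=L'-|S|$. The size bound follows because $\kappa\ge2$.
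\end{proof}

Call two pieces with centres $T,T'$ and depths $\rho,\rho'$ \emph{close} if
\[
 (1-\delta)\,d(T,T')\le\rho+\rho'.
\]

\begin{lemma}\label{lem:close}
Among any $s+1$ pieces, not necessarily distinct, some two are close.
\end{lemma}

\begin{proof}
Let $\cP_0,\dots,\cP_s$ have centres $T_i$ and radii $R_i$, and put $Y_{ih}=T_i\sd T_h$. By spreadness, the average of $|(\sigma\sd T_i)\cap Y_{ih}|$ over $\sigma\in\cP_i$ is at most $|Y_{ih}|/\kappa$. Markov's inequality shows that at least half of the members $\sigma$ of $\cP_i$ satisfy
\begin{equation}\label{eq:markov}
 |(\sigma\sd T_i)\cap Y_{ih}|\le\frac{2s}{\kappa}|Y_{ih}|\qquad\text{for all }h\ne i.
\end{equation}
The sets $\sigma\sd T_i$ arising from these members form a $(\kappa/2)$-spread family. By Observation~\ref{ob:disjoint}, we can choose $\sigma_i\in\cP_i$ satisfying \eqref{eq:markov} so that the sets $X_i=\sigma_i\sd T_i$ are pairwise disjoint. For $i\ne h$ we then have $\sigma_i\sd\sigma_h=(X_i\cup X_h)\sd Y_{ih}$, and hence
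\[
 d(\sigma_i,\sigma_h)=R_i+R_h+|Y_{ih}|-2|(X_i\cup X_h)\cap Y_{ih}|\ge R_i+R_h+(1-\delta)|Y_{ih}|.
\]
As $\nu_t(\F)\le s$, the left-hand side is at most $2D$ for some $i\ne h$. These two pieces are close.
\end{proof}

Applying the lemma to $s+1$ copies of one piece, we see that its depth is non-negative. Therefore the centre and radius of any piece form a cell. We also record that two close pieces of depths $\rho,\rho'<j$ satisfy
\begin{equation}\label{eq:almost}
 d(T,T')\le\rho+\rho'+\lfloor4\delta j\rfloor,
\end{equation}
because $(1-\delta)^{-1}\le1+2\delta$ and distances are integers.

The key step is that shallow pieces cover almost all of $\F$.

\begin{lemma}\label{lem:tail}
For every integer $k\ge1$, at most $M_{t+k}$ members of $\F$ lie in no piece of depth less than $2k+10$.
\end{lemma}

\begin{proof}
For $0\le\rho\le D$, let $\F_\rho$ consist of those $\sigma\in\F$ for which the least depth of a piece containing $\sigma$ is $\rho$. Fix $\rho\ge2k+10$ with $\F_\rho\ne\emptyset$. If there is no such $\rho$ we are done, so we may assume in particular that $k\le D$.

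Take a maximal collection of pieces of depth $\rho$ no two of which are close. It has at most $s$ members by Lemma~\ref{lem:close}. The centre of any piece of depth $\rho$ is within distance $2\rho/(1-\delta)\le3\rho$ of one of their centres. Hence $\F_\rho$ is covered by at most $s$ balls of radius $(D-\rho)+3\rho=D+2\rho$.

Apply Lemma~\ref{lem:extract} to the largest intersection of $\F_\rho$ with one of these balls. We obtain a piece $\cP\subseteq\F_\rho$ of some depth $\rho'\le D$, with $|\F_\rho|\le2s\kappa^{2\rho+\rho'}|\cP|$. The definition of $\F_\rho$ forces $\rho'\ge\rho$. Since $\cP$ lies in a $(t+\rho')$-Frankl family,
\[
 |\F_\rho|\le2s\,\kappa^{3\rho'}W_{t+\rho'}.
\]
From $\rho'\ge2k+10$ we get $\lfloor(\rho'-k)/2\rfloor\ge\rho'/4+2$. Also, $\kappa^3(2/n)^{1/4}\le1/2$ for large $n$. Thus Lemma~\ref{lem:sizes}(ii) gives
\[
 |\F_\rho|\le2s\,\kappa^{3\rho'}\Bigl(\frac2n\Bigr)^{\rho'/4+2}W_{t+k}\le\frac{8s}{n^2}\,2^{-\rho}\,W_{t+k}.
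\]
The sum of these bounds over $\rho\ge2k+10$ is at most $W_{t+k}/n\le M_{t+k}$.
\end{proof}

\subsection{The number of centres}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Put $j=2k+10$. If $n$ is bounded in terms of $k$, take the cells $(\sigma,0)$ with $\sigma\in\F$, and choose $C(k)$ so that $2^{C(k)}\ge n!$. We may therefore assume that $n$ is large and $4\delta j<1$. By \eqref{eq:almost}, close pieces of depth less than $j$ then give compatible cells.

Call a collection of cells of depth less than $j$ \emph{admissible} if it has no $s+1$ pairwise incompatible members and its balls cover every piece of depth less than $j$. By Lemma~\ref{lem:close}, the cells of all these pieces form an admissible collection. Let $\cC$ be an admissible collection of minimum size. In view of Lemma~\ref{lem:tail}, it suffices to prove that
\[
 |\cC|\le2sj^2\,(2j)!\,(3sj)^{2j}.
\]

Suppose not. A maximal pairwise incompatible subcollection has at most $s$ cells, and every centre in $\cC$ is at distance less than $2j$ from one of their centres. By the pigeonhole principle there is a set $T_0$ and more than $(2j)!\,(3sj)^{2j}$ cells of $\cC$ that have a common depth $\rho$ and whose centres $T$ have a common distance less than $2j$ from $T_0$. The sets $T\sd T_0$ contain a sunflower with $q=3sj+1$ petals $Q_1,\dots,Q_q$, all of the same size $p\ge1$. Let $K$ be its core and put $T^*=T_0\sd K$. The corresponding cells are
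\[
 (T_i,D-\rho),\qquad\text{where }T_i=T^*\sd Q_i\quad(1\le i\le q).
\]
Their centres are at mutual distance $2p$. Since $q>s$, two of them are compatible, so $p\le\rho$.

Any two points of $T^*$ meet at most two petals, and so lie together in some $T_i$. Hence $T^*$ is a partial permutation. Moreover, $|T^*|-(|T_i|-p)$ is non-negative and even. Therefore $c^*=(T^*,D-\rho+p)$ is a cell, and its ball contains the $q$ balls above. Replace these $q$ cells by $c^*$. We claim that the new collection is admissible, which contradicts the minimality of $\cC$.

Suppose that $c^*$ and $s$ other cells of the new collection are pairwise incompatible. Let these other cells have centres $T'_h$ and depths $\rho_h$, and put $Y_h=T^*\sd T'_h$. Thus $|Y_h|>\rho-p+\rho_h$. The sets $Y_h$ of size at most $3j$ have at most $3sj$ points in total, so some petal $Q_i$ avoids all of them. For such $h$,
\[
 d(T_i,T'_h)=|Y_h|+p>\rho+\rho_h.
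\]
For the remaining $h$, we have $d(T_i,T'_h)\ge|Y_h|-p>2j>\rho+\rho_h$. So $(T_i,D-\rho)$ and these $s$ cells are pairwise incompatible members of $\cC$, which is impossible. This proves the claim, the proposition and Theorem~\ref{thm:junta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Every permutation lies in a $t$-Frankl family, so by increasing $C$ we may assume that $n$ is large. Take $s=1$, $j=\min\{2k+10,n\}$ and $E=\lfloor4\delta j\rfloor$. All depths are less than $n$. Hence, by Lemma~\ref{lem:tail}, it suffices to cover the pieces of depth less than $j$, and we may assume that there is at least one.

Among these pieces choose two, possibly equal, with centres $T_1,T_2$ and depths $\rho_1,\rho_2$, so as to maximise
\[
 \Delta=d(T_1,T_2)-\rho_1-\rho_2.
\]
By Lemma~\ref{lem:close} and \eqref{eq:almost}, $\Delta\le E$ and $d(T_1,T_2)\le3j$. Consider any piece with centre $T$ and depth $\rho<j$. Let $Z$ be the set of points lying in at least two of $T,T_1,T_2$. Then
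\[
 2d(T,Z)=d(T,T_1)+d(T,T_2)-d(T_1,T_2)\le2\rho+\Delta,
\]
so the piece lies in $\B(Z,D+E)$. Since $T_1\cap T_2\subseteq Z\subseteq T_1\cup T_2$, there are at most $2^{3j}$ possibilities for $Z$.

It remains to reduce the radius. For $L>D$, the family $\F\cap\B(Z,L)$ is covered by at most $L+1$ balls of radius $L-1$. To see this, suppose that $\sigma_0\in\F$ is at distance exactly $L$ from $Z$. For every $\sigma\in\F$ at that distance, $\sigma\sd Z$ meets $\sigma_0\sd Z$, since otherwise $d(\sigma,\sigma_0)=2L>2D$. By \eqref{eq:move}, we can use the centres $Z$ and $Z\sd\{g\}$ for $g\in\sigma_0\sd Z$.

Repeating this $E$ times, we cover all pieces of depth less than $j$ by at most
\[
 2^{3j}(2n)^{32j/\kappa}\le2^{4j}\le2^{48k}
\]
balls of radius $D$. Lemma~\ref{lem:ball} completes the proof.
\end{proof}

\section{The Hajnal--Rothschild problem: Proof of Theorem \ref{thm:HR}}

We first show that a permutation outside a large Frankl family has fewer than $t$ common points with a well-distributed positive proportion of that family.

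\begin{lemma}\label{lem:far}
There is an absolute constant $c_0>0$ such that the following holds for large $n$ and $t\le n-3$. Let $\A$ be a $t$-Frankl family with centre $T$ and $|\A|\ge M_t/2$, and let $\pi\in\Sigma_n\setminus\A$. Then there is $\cH\subseteq\A$ such that
\begin{enumerate}[(i)]
\item $|\sigma\cap\pi|<t$ for all $\sigma\in\cH$;
\item $|\cH|\ge c_0M_t$;
\item the ball of any cell other than $(T,D)$ contains at most $10M_t/\sqrt n$ members of $\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $T$ is the identity on $[\ell]$, where $\ell=t+2r$. As $\pi\notin\A$, there is a set $Q\subseteq[\ell]$ of $r+1$ points moved by $\pi$. For an $r$-set $S\subseteq[\ell]\setminus Q$, put $V_S=S\cup([n]\setminus[\ell])$. This set has size $v=D-r\ge D/2$. Let $\cH$ consist of all permutations that, for some such $S$, fix $[\ell]\setminus S$ pointwise and agree with neither the identity nor $\pi$ at any point of $V_S$.

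Every $\sigma\in\cH$ satisfies $d(\sigma,T)=D$. It can agree with $\pi$ only on $[\ell]\setminus(S\cup Q)$, which has $t-1$ points. This proves (i).

For (ii), note that for given $S$ we count the permutations of $V_S$ that avoid $\lambda v$ positions, where $1\le\lambda\le2$ and each row or column contains at most two of these positions. The number of these positions used by a random permutation of $V_S$ has $i$th factorial moment $\lambda^i+O_i(1/v)$. By the Bonferroni inequalities, the probability of using none is $e^{-\lambda}+o(1)$ as $v\to\infty$. It is therefore at least $1/8$ once $v\ge v_0$, where $v_0$ is an absolute constant.

Suppose that $v\ge v_0$. Then $|\cH|\ge\binom{\ell-r-1}{r}v!/8$, while $\binom\ell r v!=w(t,r)\ge M_t/2$. So it suffices to bound $\beta=\binom{\ell-r-1}{r}/\binom\ell r$ from below by an absolute constant. If $r=0$, then $\beta=1$. If $r\ge1$, then $w(t,r)\ge M_t/2\ge w(t,r-1)/6$, so \eqref{eq:d} and $v\ge r$ give $r^2\le12\ell$. When $\ell\ge8r$, this yields
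\[
 \beta=\prod_{i=0}^{r-1}\Bigl(1-\frac{r+1}{\ell-i}\Bigr)\ge\Bigl(1-\frac{4r}{\ell}\Bigr)^r\ge e^{-8r^2/\ell}\ge e^{-96}.
\]
When $\ell<8r$, it yields $r<96$ and $\ell<768$. Then $\beta\ge2^{-768}$, because $\ell-r-1\ge r$.

Suppose next that $v<v_0$. Then $3\le D<2v_0$, so $f(t,r)=\Theta(n^r)$ and $M_t=\Theta(n^{\lfloor D/2\rfloor})$. For large $n$ the assumption $|\A|\ge M_t/2$ forces $r=\lfloor D/2\rfloor$, so $\ell\ge n-1$. All but $O(n^{r-1})$ of the $r$-subsets $S$ of $[\ell]$ avoid $Q$ and satisfy $\pi(x)\notin V_S\setminus\{x\}$ for every $x\in V_S$. For such $S$, every derangement of $V_S$ gives a member of $\cH$, and a derangement exists since $v\ge2$. Hence $|\cH|\ge\binom\ell r-O(n^{r-1})$, which completes the proof of (ii).

For (iii), we first show that every $g\in\Omega$ satisfies
\begin{equation}\label{eq:degree}
 |\{\sigma\in\cH:g\in\sigma\sd T\}|\le5M_t/\sqrt n.
\end{equation}
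The permutations counted here lie in $\B(T\sd\{g\},D-1)$. If $T\sd\{g\}\in\Sigma_n$, then $\ell=n-1$ and $g=(n,n)$, and no member of $\cH$ contains $g$. Otherwise, since $|T\sd\{g\}|\le n+1$, Lemma~\ref{lem:ball} shows that this ball is empty or lies in a $(t+1)$-Frankl family whose centre has fewer than $n$ points. Lemma~\ref{lem:small} now gives \eqref{eq:degree}.

Let $(T',R')\ne(T,D)$ be a cell. If $T'=T$, then $R'<D$ and its ball is disjoint from $\cH$. Otherwise $Y=T\sd T'$ is non-empty. By \eqref{eq:move}, every $\sigma\in\cH\cap\B(T',R')$ has $|(\sigma\sd T)\cap Y|\ge|Y|/2$. Summing \eqref{eq:degree} over $g\in Y$ proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HR}]
A union of $s$ families that are each $t$-intersecting has $\nu_t\le s$. To obtain a disjoint union, choose $r$ with $f(t,r)=M_t$, and use the centres $\{(x,x+i):x\in[t+2r]\}$ for $0\le i<s$, with addition modulo $n$. These centres are disjoint and occupy the same rows, so no permutation contains more than half of two of them.

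It remains to show that if $\nu_t(\F)\le s$ and $|\F|\ge sM_t$, then $\F$ is covered by $s$ $t$-Frankl families. Both the bound and the description of equality follow from this.

If $D\le1$, then $M_t=1$ and $|\F|=\nu_t(\F)$, so the assertion is clear. If $D=2$, then $M_t=2$, and $\nu_t(\F)$ is the independence number of the graph on $\F$ joining permutations that differ by a transposition. This graph is bipartite, so by K\H onig's theorem its vertex set is covered by $\nu_t(\F)$ edges and single vertices. Each of these lies in a $t$-star.

Now let $D\ge3$. Apply Proposition~\ref{prop:cells} with $k=2$ to obtain a collection $\cC$, and put
\[
 \eta=\frac{5\bigl((2s)^{C(2)}+1\bigr)}{\sqrt n}.
\]
Choose $c\le1/300$ so small that $\eta\le n^{-1/4}$ for large $n$.

Let $(T_1,D),\dots,(T_a,D)$ be the cells of depth $0$ in $\cC$, with balls $\A_1,\dots,\A_a$. Let $b$ be the number of cells of $\cC$ that have depth $1$, have their centre in $\Sigma_n$, and are incompatible with every $(T_i,D)$. Distinct permutations are at distance at least $4$, so these $a+b$ cells are pairwise incompatible. Hence $a+b\le s$. By Lemma~\ref{lem:small}, the ball of any other cell of $\cC$ lies in some $\A_i$ or has size at most $5M_t/\sqrt n$. The same bound holds for $M_{t+2}$. Therefore
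\[
 sM_t\le|\F|\le\sum_{i=1}^a|\F\cap\A_i|+\tfrac23(s-a)M_t+\eta M_t.
\]
As $\eta<1/3$, this forces $a=s$. It then gives $|\F\cap\A_i|\ge(1-\eta)M_t$, and so $|\A_i\setminus\F|\le\eta M_t$, for every $i$.

Suppose that some $\pi\in\F$ lies outside $\A_1\cup\dots\cup\A_s$. The family
\[
 \F'=\{\sigma\in\F:|\sigma\cap\pi|<t\}
\]
satisfies $\nu_t(\F')\le s-1$. Let $\cH_i\subseteq\A_i$ be given by Lemma~\ref{lem:far}. Then
\begin{equation}\label{eq:many}
 |\F'\cap\cH_i|\ge(c_0-\eta)M_t>0\qquad(1\le i\le s).
\end{equation}
For $s=1$ this is already a contradiction, since $\F'$ must be empty. For $s\ge2$, apply Proposition~\ref{prop:cells} to $\F'$, with $s-1$ in place of $s$ and with $k=2$. The resulting collection has at most $s-1$ cells of depth $0$, so it omits some $(T_i,D)$. By Lemma~\ref{lem:far}(iii),
\[
 |\F'\cap\cH_i|\le(2s)^{C(2)}\,\frac{10M_t}{\sqrt n}+M_{t+2}\le2\eta M_t.
\]
This contradicts \eqref{eq:many} for large $n$. Hence $\F\subseteq\A_1\cup\dots\cup\A_s$.
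\end{proof}

\section{The maximum Frankl diversity: Proof of Theorem \ref{thm:div}}

\subsection{The structure and the upper bound}

Let $\F$ be $t$-intersecting. Proposition~\ref{prop:cells}, with $s=1$ and $k=2$, gives $O(1)$ pairwise compatible cells whose balls cover all but $M_{t+2}$ members of $\F$. The ball of a cell of depth at least $2$ has at most $M_{t+2}$ members by Lemma~\ref{lem:ball}. So the cells of depth $0$ and $1$ cover all but $O(M_{t+2})$ members. If there are no such cells, then (i) is trivial. If there is a cell of depth $0$, then its ball contains all the other balls, and (i) follows.

Otherwise, consider the centres of the cells of depth $1$. Their sizes are congruent to $t+1$ modulo $2$, so compatibility means that any two of them are at distance exactly $2$. Fix one of them, $T_0$. As $T$ ranges over the others, the sets $T\sd T_0$ are pairwise intersecting $2$-sets. Hence they have a common point or form a triangle.

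In the first case there is a set $Z$ within distance $1$ of every centre. All the balls of depth $1$ then lie in $\B(Z,D)$, which lies in a $t$-Frankl family by Lemma~\ref{lem:ball}.

In the second case, let $Y$ be the vertex set of the triangle and put $Z=T_0\setminus Y$. There are exactly four centres, namely the sets between $Z$ and $Z\cup Y$ whose size is congruent to $t+1$ modulo $2$. Any two points of $Z\cup Y$ lie in a common centre, so $Z\cup Y$ is a partial permutation. Every centre has at least $t+1$ points, and one of them has at most $|Z|+1$, so $|Z|\ge t$. Thus the four balls form a tetrahedral family. This proves (i).

Any three centres of a tetrahedral family are at distance $1$ from a common set. So any three of its four balls lie in one $t$-Frankl family. The sizes of the four centres take exactly two values, $t+1+2r$ and $t+3+2r$ for some $r$. Hence the smallest ball has at most $\Lambda(n,t)$ members, and (i) gives
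\[
 \Gamma(n,t)\le\Lambda(n,t)+O(M_{t+2}).
\]
By Lemma~\ref{lem:small}, both $\Lambda(n,t)$ and $M_{t+2}$ are at most $5M_t/\sqrt n$. This proves (iii).

\subsection{The lower bound}

Let $r$ attain the maximum in the definition of $\Lambda(n,t)$, and let $\G$ be a tetrahedral family with $|Z|=t+2r$. Its four cells have depth $1$ and are pairwise compatible, so $\G$ is $t$-intersecting. Each of its four balls has at least $\Lambda(n,t)$ members.

Let $\B(T',D)$ be any $t$-Frankl family. Each point of $Y$ lies in exactly two of the four centres, so the distances from $T'$ to the four centres sum to at least $6$. Choose a centre $T$ for which $Y'=T\sd T'$ has at least two points. We bound the size of $\B(T,D-1)\cap\B(T',D)$.

At most $M_{t+2}$ of its members lie in $\B(T,D-2)$. Every other member $\sigma$ has $d(\sigma,T)=D-1$, so \eqref{eq:move} gives
\[
 |(\sigma\sd T)\cap Y'|\ge\frac{|Y'|-1}{2}\ge\frac{|Y'|}{4}.
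\]
For a fixed $g\in Y'$, those $\sigma$ with $g\in\sigma\sd T$ lie in $\B(T\sd\{g\},D-2)$, and so number at most $M_{t+2}$. By double counting, the intersection has at most $5M_{t+2}$ members in total. Consequently
\[
 \Gamma(n,t)\ge\gF(\G)\ge\Lambda(n,t)-5M_{t+2},
\]
which completes the proof of (ii).

The last assertion of the theorem follows from (ii) and the next lemma.

\begin{lemma}\label{lem:ratio}
If $D\ge4$, then $\Lambda(n,t)\ge\frac1{192}\min\{t,\,D,\,D^3/n\}\,M_{t+2}$.
\end{lemma}

\begin{proof}
Choose $r$ with $w(t+2,r)=W_{t+2}$, and put $\ell=t+2+2r$. Since $r\le D/2-1$, relation \eqref{eq:a} gives $w(t+1,r)\ge(D/4)W_{t+2}$.

Suppose that $\ell<n$. By \eqref{eq:b}, $w(t+1,r+1)=\frac{\ell+1}{r+1}W_{t+2}$. If $r=0$, this factor is at least $t$. If $r\ge1$, then $w(t+2,r)\ge w(t+2,r-1)$ and \eqref{eq:d} give $\ell/r\ge D/4$, so the factor is at least $D/8$.

Suppose that $\ell=n$. Then $r=D/2-1\ge D/4$, and \eqref{eq:d} gives
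\[
 w(t+1,r-1)\ge\frac{r(D-r)}{2n}\,w(t+1,r)\ge\frac{D^3}{64n}\,W_{t+2}.
\]

In both cases, two consecutive values of $w(t+1,\cdot)$ are at least $\frac1{64}\min\{t,D,D^3/n\}\,W_{t+2}$. As $t+1\ne n-2$, the lemma follows from Lemma~\ref{lem:sizes}(i).
\end{proof}

\begin{rmk}\label{rmk:sharp}
The bound in Theorem~\ref{thm:div}(iii) is attained up to a constant factor when $D=\lfloor\sqrt n\rfloor$ and $n$ is large. Here $r(D-r+1)\le t$ for all $r$, so by \eqref{eq:d} the maximum of $w(t,r)$ occurs at $r=\lfloor D/2\rfloor$. Relation \eqref{eq:c} then gives $W_t\le2nW_{t+2}$, and so $M_{t+2}\ge M_t/(6n)$. Theorem~\ref{thm:div}(ii) and Lemma~\ref{lem:ratio} now show that $\Gamma(n,t)\ge c_1M_t/\sqrt n$ for an absolute constant $c_1>0$.
\end{rmk}

\end{document}
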